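\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lw}{\lambda_w}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A skein proof of the Matveev--Polyak formula]{A skein proof of the Matveev--Polyak formula for the Casson--Walker invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casson--Walker invariant of a manifold obtained by integer surgery on a
2-component link is given by a Gauss diagram formula due to Matveev and Polyak.
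We prove this formula by a single induction on the number of crossings at which
the first component passes over the second. The inductive step is a three-term
skein relation, obtained by comparing three surgeries on a circle around a
crossing. The induction ends at split links. The only facts about the invariant
that we use are Walker's surgery formula for one knot and additivity under
connected sums.
\end{abstract}

\maketitle

\section{Introduction}

A Gauss diagram formula computes an invariant by a signed count of subdiagrams of
a link diagram \cite{PV1}. Matveev and Polyak \cite[Theorem 6.3]{MP} found such a
formula for the Casson--Walker invariant $\lw(M_L)$, where $M_L$ is a rational
homology sphere obtained by surgery on a framed 2-component link $L\subset S^3$.

The formula is short, but the proofs we know of depend on considerable machinery.
The original one first shows that the count is invariant under Reidemeister
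moves. It then uses the self-crossing formula of Johannes \cite{Jo1} and the
classification of 2-component links up to link homotopy to reach $(2,2n)$ torus
links. Surgeries on these are Seifert manifolds, and they are evaluated by a
formula of Lescop \cite{Le} and a long calculation. Later proofs give more
general results, stated in terms of the Conway polynomial. Ito \cite{It} and
Casejuane and Meilhan \cite{CM} compute the degree one part of the LMO invariant
from the Kontsevich integral. Ichihara, Jong and Tsutsumi \cite[Appendix A]{IJT}
specialize Lescop's global surgery formula.

Our proof needs none of these tools. We change crossings between \emph{different}
components. Such a change alters the homology of $M_L$, but it allows us to pull
the components apart, and then $M_L$ is just a connected sum. A relation for
these changes, with the framings held fixed, appears in \cite{MP} as a
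consequence of the main theorem. Our observation is that if the framings are
allowed to shift, the relation has a direct proof. Indeed, the link, the switched
link and the smoothed link then describe three Dehn fillings of one manifold. In
Walker's formula \cite{Wa} for these fillings the Alexander polynomial cancels,
so it never has to be computed.

Several ingredients come from earlier work. Mullins \cite{Mu} used Walker's
formula to obtain a skein relation for double branched covers. The surgeries on a
crossing circle are standard Kirby calculus \cite{GS}; compare the calculus of
chainmail links in \cite{Po,Ag}. The bijection in Lemma~\ref{skeinU} is that of
\cite{MP}. Chmutov, Khoury and Rossi \cite{CKR} lower the based component in the
same way as we do in their proof of Gauss diagram formulas for the Conway
polynomial. Polynomial interpolation in the framings was used by Johannes
\cite{Jo2}.

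Thus the paper is devoted to the following

\smallskip
{\bf Problem.} Starting from Walker's surgery formula,
\begin{enumerate}
\item describe how $\lw$ depends on the framing of one component;
\item derive a skein relation for crossings of different components;
\item recover the formula of \cite{MP} from this relation.
\end{enumerate}

\section{Gauss diagrams and arrow diagrams}

The \emph{Gauss diagram} $G$ of an oriented link diagram has an oriented circle
for each component and an arrow for each crossing. The arrow points from the
overpass to the underpass and carries the sign of the crossing. We always mark a
base point on the first circle. An \emph{arrow diagram} is a picture of the same
kind without signs. For an arrow diagram $A$, the number $\la A,G\ra$ is the sum,
over all sets of arrows of $G$ that form a copy of $A$, of the product of their
signs. A copy must respect the base point and all orientations. The pairing is
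extended linearly in $A$.

We record diagrams by words, writing $x$ for the tail of an arrow and $\bar x$
for its head. The first circle is read from the base point. The second circle, if
there is one, gives a cyclic word, which we write after a vertical line.

\begin{example}
Let $A_4=x\,\bar y\,\bar x\,y$. The Polyak--Viro formula \cite{PV1,PV2} says that
for every diagram of a knot $K$ and every base point,
\begin{equation}\label{PV}
\la A_4,G\ra=v_2(K),
\end{equation}
where $v_2(K)$ is the second coefficient of the Conway polynomial.
\end{example}

In this notation, the combination used in \cite{MP} is $U=U_1+U_2+U_3+U_4$, where
\begin{align*}
U_1&=(\,y\,\bar x\,\bar y\,z\mid \bar z\,x\,), &
U_2&=(\,z\,\bar y\,\bar x\,y\mid \bar z\,x\,),\\
U_3&=(\,z\,y\mid \bar z\,x\,\bar y\,\bar x\,), &
U_4&=(\,z\,\bar x\,y\mid \bar z\,x\,\bar y\,).
\end{align*}
We call an arrow \emph{outgoing} if it points from the first circle to the
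second, and \emph{incoming} if it points from the second to the first. Note that
every $U_i$ contains an outgoing arrow, and that its first word begins and ends
with a tail. We do not assume that $\la U,G\ra$ is a link invariant.

\section{The formula}

For an oriented link $J\subset S^3$ with integer framings, let $M_J$ be the
result of surgery on $J$. Let $D(J)$ and $\sigma(J)$ be the determinant and the
signature of the linking matrix. The manifold $M_J$ is a rational homology sphere
exactly when $D(J)\ne0$, and in that case we put
$$F(J)=\tfrac12D(J)\left(\lw(M_J)-\tfrac14\sigma(J)\right).$$
We use Walker's normalization, in which $\lw=2$ for $+1$-surgery on the
right-handed trefoil.

\begin{definition}
Let $L=L_1\cup L_2$ be an oriented link with framings $a,b$ and linking number
$n$. Let $G$ be a Gauss diagram of $L$ with base point on $L_1$. Put
$$\mu(G)=av_2(L_2)+bv_2(L_1)-\la U,G\ra+\frac{n^3-n}{12}
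+\frac{(a+b)(2n^2-ab-2)}{24}.$$
\end{definition}

\begin{theorem}[Main; Matveev--Polyak]\label{main}
For every oriented framed 2-component link $L$ with $D=ab-n^2\neq0$ and every
based Gauss diagram $G$ of $L$,
$$\tfrac12D\left(\lw(M_L)-\tfrac14\sigma(L)\right)=\mu(G).$$
\end{theorem}

Thus we must show that $F(L)=\mu(G)$. There are three steps.

Step 1. We find how $F$ depends on the framing of one component.

Step 2. Applying Step 1 to a circle around a crossing, we get a skein relation
for $F$.

Step 3. We check the same relation for $\mu$ and argue by induction.

\section{Behavior of $F$ under a change of framing}

For coprime integers $p\ne0$ and $q$, the Dedekind sum is
$$s(q,p)=\sgn(p)\sum_{k=1}^{|p|-1}\Bigl(\!\Bigl(\frac kp\Bigr)\!\Bigr)
\Bigl(\!\Bigl(\frac{kq}p\Bigr)\!\Bigr),\qquad
(\!(t)\!)=t-\lfloor t\rfloor-\tfrac12 .$$
It is odd in each argument, it vanishes for $p=\pm1$, and $s(q,p)=s(q',p)$ if
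$qq'\equiv1 \pmod p$. For $pq\neq0$ it obeys the reciprocity law \cite{RG}
\begin{equation}\label{rec}
s(q,p)+s(p,q)=\frac{p^2+q^2+1}{12pq}-\frac{\sgn(pq)}4 .
\end{equation}

Here is everything that we use about $\lw$.

\begin{theorem}[Walker \cite{Wa}]\label{walker}
The invariant $\lw$ is additive under connected sums. Let $N$ be the exterior of
a knot in an oriented rational homology sphere. Let $\xi,\eta$ be a basis of
$H_1(\partial N)$, oriented like a meridian and a longitude, such that $\eta$ has
finite order in $H_1(N)$. Then there are numbers $\alpha,\beta$ such that, for
all coprime $p\ne0$ and $q$, the Dehn filling $N_{p,q}$ along $p\xi+q\eta$
satisfies
\begin{equation}\label{W}
\lw(N_{p,q})=\alpha+\beta\,\frac qp-s(q,p).
\end{equation}
For a knot $K\subset S^3$ with its standard basis, $\alpha=0$ and
$\beta=2v_2(K)$.
\end{theorem}

Equation \eqref{W} is the surgery formula that characterizes $\lw$, written for
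the slopes $\xi$ and $p\xi+q\eta$. Walker expresses $\beta$ through the Alexander
polynomial of $N$ and the order of $\eta$, but we shall not need this expression.

For a knot $K\subset S^3$ with framing $a\ne0$, we compute $s(1,a)$ from
\eqref{rec} and obtain
\begin{equation}\label{knot}
F(K)=v_2(K)-\frac{a^2+2}{24}.
\end{equation}

Now let $J$ be any framed link and $C$ a knot disjoint from it. Denote by $J_c$
the link $J\cup C$ in which $C$ has framing $c$. Put $D=D(J)$ and
$D_c=D(J_c)$, so that $D_c=cD+D_0$.

\begin{lemma}\label{framing}
There is a polynomial in $c$ that equals $F(J_c)$ whenever $D_c\ne0$. Moreover,
if $D$, $D_0$ and $D_{-1}$ are nonzero, then
\begin{equation}\label{triad}
F(J_0)-F(J_{-1})=F(J)-\frac{D_0+D_{-1}}{24}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that some $D_c$ is nonzero. Let $N$ be the exterior of $C$ in
$M_J$, and let $m,l$ be the meridian and the longitude of $C$ in $S^3$. Filling
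$N$ along $m$ gives $M_J$, and filling along $cm+l$ gives $M_{J_c}$. In
particular, Theorem~\ref{walker} applies to $N$. Choose $\xi,\eta$ as there and
write
$$m=p\xi+q\eta,\qquad cm+l=p_c\xi+q_c\eta,\qquad\text{so that}\quad
pq_c-qp_c=1.$$

The group $H_1(N)$ is generated by the meridians of $J\cup C$. Its relations are
the rows of the linking matrix other than the row of $C$. Replacing the row of
$C$ by a given vector and taking the determinant therefore defines a
homomorphism $H_1(N)\to\mathbb Z$. It sends $m$ to $D$, $cm+l$ to $D_c$, and the
torsion class $\eta$ to $0$. Hence
$$D=\kappa p,\qquad D_c=\kappa p_c,$$
where $\kappa\ne0$ is the image of $\xi$.

{\sc Case 1}: $D\ne0$. Let $D_c\ne0$. The equality $pq_c-qp_c=1$ gives
$s(q_c,p_c)=s(p,p_c)$ and $s(q,p)=-s(p_c,p)$. So \eqref{W} and \eqref{rec} yield
$$\lw(M_{J_c})-\lw(M_J)=\frac{\beta}{pp_c}-\frac{p^2+p_c^2+1}{12pp_c}
+\frac{\sgn(pp_c)}4 .$$
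Over $\mathbb Q$, the linking form of $J_c$ is the direct sum of that of $J$ and
$(D_c/D)$. Thus $\sgn(pp_c)=\sigma(J_c)-\sigma(J)$. Multiplying by
$D_c/2=\kappa p_c/2$, we get
$$F(J_c)=\frac{D_c}{D}F(J)-\frac{D_c^2}{24D}+\frac{\kappa(12\beta-p^2-1)}{24p}.$$
The last term does not depend on $c$, so the right-hand side is a polynomial in
$c$. Subtracting its values at $0$ and $-1$ and using $D_0-D_{-1}=D$ gives
\eqref{triad}.

{\sc Case 2}: $D=0$. Then $p=0$ and $p_c=-q=\pm1$. The Dedekind sum in \eqref{W}
vanishes, so $\lw(M_{J_c})$ is an affine function of $c$. The determinant
$D_c=D_0$ is nonzero for all real $c$, so the signature is constant too. Hence
$F(J_c)$ is affine in $c$.
\end{proof}

\section{A skein relation for $F$}

Let $L^+=L_1\cup L_2$ have framings $a,b$ and linking number $n$. Choose a
positive crossing between $L_1$ and $L_2$. Switching it gives a link $L^-$ with
linking number $n-1$, and smoothing it according to the orientations gives a knot
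$L^0$. We assign framings as follows:
\begin{equation}\label{frames}
L^+\colon\ a,\ b;\qquad L^-\colon\ a+1,\ b+1;\qquad L^0\colon\ e=a+b+2n.
\end{equation}
The determinants $D^\pm=D(L^\pm)$ then satisfy $D^-=D^++e$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth,
  over/.style={preaction={draw,white,-,line width=5pt}}]
\draw (1.35,1.5) arc (0:180:0.85 and 0.2);
\draw[->,over,rounded corners] (0,0) -- (1,1) -- (1,2.2);
\draw[->,over,rounded corners] (0,2.2) -- (0,1) -- (1,0);
\draw[over] (-0.35,1.5) arc (180:360:0.85 and 0.2);
\node at (1.65,1.5) {$C$};
\node at (0.5,-0.45) {$L^+\cup C$};
\begin{scope}[xshift=3.6cm]
\draw[->,rounded corners] (0,2.2) -- (0,1) -- (1,0);
\draw[->,over,rounded corners] (0,0) -- (1,1) -- (1,2.2);
\node at (0.5,-0.45) {$L^-$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw[->] (0,2.2) -- (0,1.8) arc (180:360:0.5) -- (1,2.2);
\draw[->] (0,0) -- (0,0.4) arc (180:0:0.5) -- (1,0);
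\node at (0.5,-0.45) {$L^0$};
\end{scope}
\end{tikzpicture}
\caption{The circle $C$, and the results of $-1$- and $0$-surgery on it}
\label{circle}
\end{figure}

\begin{lemma}\label{skeinF}
If $D^+$, $D^-$ and $e$ are nonzero, then
\begin{equation}\label{skein}
F(L^+)-F(L^-)=-F(L^0)+\frac{D^++D^-}{24}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J=L^+$. Take for $C$ the boundary of a small disc next to the crossing,
which the two strands pierce in opposite directions, as in Fig.~\ref{circle}. We
simplify $J_{-1}$ and $J_0$ by Kirby moves \cite[Chapter 5]{GS}.

Give $C$ framing $-1$ and blow it down. This puts a full right-handed twist into
the two strands, which switches the crossing, and it adds $1$ to both framings.
Thus $M_{J_{-1}}=M_{L^-}$, $D_{-1}=-D^-$ and $\sigma(J_{-1})=\sigma(L^-)-1$.
Therefore
$$F(J_{-1})=-F(L^-)-\tfrac18D^-.$$

Now give $C$ framing $0$. Slide $L_1$ over $L_2$, using a band along the arc that
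joins them in the disc. The new component has framing $a+b+2n$ and misses the
disc. So $C$ has become a $0$-framed meridian of $L_2$, and the pair $L_2,C$ can
be erased. What remains is $L^0$. The erased pair splits off from the linking
form a block of determinant $-1$ and signature $0$. Thus $M_{J_0}=M_{L^0}$,
$D_0=-e$ and $\sigma(J_0)=\sigma(L^0)$. Therefore
$$F(J_0)=-F(L^0).$$

Equation \eqref{triad} now reads
$$-F(L^0)+F(L^-)+\tfrac18D^-=F(L^+)+\tfrac1{24}(e+D^-).$$
Since $e=D^--D^+$, this is \eqref{skein}.
\end{proof}

For a split link $L$ with $ab\ne0$, the manifold $M_L$ is the connected sum of
$M_{L_1}$ and $M_{L_2}$. Additivity and \eqref{knot} give
\begin{equation}\label{split}
F(L)=bF(L_1)+aF(L_2)=av_2(L_2)+bv_2(L_1)-\frac{(a+b)(ab+2)}{24}.
\end{equation}

\begin{example}
Let $L$ be the boundary of an unknotted twisted annulus, with $n=2$ and framings
$3,1$. Two switches lead first to the Hopf link framed by $4,2$ and then to the
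unlink framed by $5,3$. The three determinants are $-1$, $7$, $15$. Both
smoothings are unknots with framing $8$, for which $F=-66/24$. By \eqref{split}
and \eqref{skein},
$$24F(L)=-136+(66+7+15)+(66-1+7)=24.$$
Hence $\lw(M_L)=-2$. This agrees with the fact that $M_L$ is the Poincar\'e
sphere with reversed orientation \cite{MP}.
\end{example}

\section{A skein relation for $\mu$}

We need the relation for $\mu$ only at a crossing that comes right after the base
point. The next lemma lets us move the base point to such a position.

\begin{lemma}\label{base}
The number $\la U,G\ra$ does not change when the base point moves forward past an
endpoint that is not the tail of an outgoing arrow.
\end{lemma}

\begin{proof}
Only the copies of the $U_i$ that contain this endpoint are affected. In such a
copy the endpoint is the first letter of the first word before the move, and the
last letter after it. If the endpoint is a head, there are no such copies.

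Otherwise it is the tail of an arrow $y$, of sign $\varepsilon$, with both ends
on the first circle. The first word of $G$ changes from $yP\bar yQ$ to
$P\bar yQy$. Let $\inn(P)$ and $\out(P)$ be the sums of the signs of the incoming
and the outgoing arrows with an end in $P$, and similarly for $Q$. Before the
move, the affected copies are copies of $U_1$, and they contribute
$\varepsilon\inn(P)\out(Q)$. After it they are copies of $U_2$, and they
contribute $\varepsilon\out(P)\inn(Q)$. Smoothing the crossing $y$ turns $P$ into
a closed curve, and both $\inn(P)$ and $\out(P)$ equal its linking number with
$L_2$. Likewise $\inn(Q)=\out(Q)$. So the two contributions agree.
\end{proof}

\begin{lemma}\label{skeinU}
Suppose that the first endpoint after the base point of $G$ is the tail of an
outgoing arrow. Let $G'$ be obtained by switching this crossing. Denote the
diagrams $G,G'$ by $G^+,G^-$ according to the sign of the crossing, and let
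$L^+,L^-,L^0$ be the corresponding triple, framed as in \eqref{frames}. Then
\begin{equation}\label{Uskein}
\la U,G^+\ra-\la U,G^-\ra=v_2(L^0)-v_2(L_1)-v_2(L_2).
\end{equation}
If $e\ne0$, then also
\begin{equation}\label{muskein}
\mu(G^+)-\mu(G^-)=-F(L^0)+\frac{D^++D^-}{24}.
\end{equation}
\end{lemma}

\begin{proof}
Write $G=(zP\mid\bar zQ)$, and let $\varepsilon$ be the sign of $z$ in $G$. Then
$G'=(\bar zP\mid zQ)$, and $L^0$ has Gauss diagram $QP$. Copies of the $U_i$ that
avoid $z$ contribute equally to $\la U,G\ra$ and $\la U,G'\ra$. No copy in $G'$
contains $z$, since no $U_i$ begins with a head. A copy in $G$ that contains $z$
begins with it, so it is a copy of $U_2$, $U_4$ or $U_3$. Deleting $z$ and
writing the second word in front of the first, we get respectively
$$x\cdot\bar y\,\bar x\,y,\qquad x\,\bar y\cdot\bar x\,y,\qquad
x\,\bar y\,\bar x\cdot y,$$
where the dot separates the letters in $Q$ from those in $P$. This is a bijection
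onto the copies of $A_4$ in $QP$ that meet both $Q$ and $P$. By \eqref{PV}, all
the copies of $A_4$ in $QP$ sum to $v_2(L^0)$, those inside $P$ sum to
$v_2(L_1)$, and those inside $Q$ sum to $v_2(L_2)$. Hence
$$\la U,G\ra-\la U,G'\ra=\varepsilon\bigl(v_2(L^0)-v_2(L_1)-v_2(L_2)\bigr),$$
which is \eqref{Uskein}.

It remains to treat the last two terms of $\mu$. Substituting $a+b=e-2n$ and
$ab=D+n^2$, we write their sum as $R/24$, where
$$R=e(n^2-2)+2n+(2n-e)D .$$
Passing from $L^+$ to $L^-$ preserves $a+b+2n=e$ and replaces $(n,D^+)$ by
$(n-1,D^++e)$. Thus
$$R^+-R^-=e(2n-1)+2+2D^+-(2n-2-e)e=e^2+2+D^++D^-.$$
The first two terms of $\mu$ contribute $-v_2(L_1)-v_2(L_2)$ to
$\mu(G^+)-\mu(G^-)$. Together with \eqref{Uskein}, this gives
$$\mu(G^+)-\mu(G^-)=-v_2(L^0)+\frac{e^2+2}{24}+\frac{D^++D^-}{24}.$$
By \eqref{knot}, this is \eqref{muskein}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
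We use induction on the number of outgoing arrows of $G$, and treat all framings
with $ab\neq n^2$ at once.

If there are no outgoing arrows, then $L_2$ lies above $L_1$. So $L$ is split,
$n=0$ and $\la U,G\ra=0$, and the theorem is \eqref{split}.

Otherwise, by Lemma~\ref{base}, we may move the base point forward until it
stands just before the tail of an outgoing arrow. Switching this crossing gives a
diagram $G'$ with one outgoing arrow fewer, and the theorem holds for $G'$. Let
$E(a,b)=F(L)-\mu(G)$, which is defined when $ab\ne n^2$. If both $a$ and $b$ are
large enough, say $a,b\ge T$, then $D^+$, $D^-$ and $e$ are positive. Comparing
\eqref{skein} with \eqref{muskein}, we see that $F-\mu$ takes the same value on
$G$ and on $G'$. Hence $E(a,b)=0$ for $a,b\ge T$.

By Lemma~\ref{framing}, applied with $C=L_2$ or $C=L_1$, the function $E$ agrees
with a polynomial in either variable when the other is fixed. Fixing $a\ge T$, we
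conclude that $E(a,b)=0$ for every $b$ with $ab\ne n^2$. Finally, let
$a_0b\ne n^2$. Then $ab=n^2$ for at most one value of $a$, so the polynomial
$a\mapsto E(a,b)$ has infinitely many zeros. Therefore $E(a_0,b)=0$.
\end{proof}

The invariance of the arrow count, which is the starting point of \cite{MP}, now
comes as a by-product.

\begin{corollary}
The number $\la U,G\ra$ depends only on the oriented link $L$. It equals the
generalized Sato--Levine invariant $c_3(L)-n(v_2(L_1)+v_2(L_2))$, where $c_3$ is
the coefficient of $z^3$ in the Conway polynomial.
\end{corollary}

\begin{proof}
The latter expression vanishes on split links. It satisfies \eqref{Uskein}, since
$c_3(L^+)-c_3(L^-)=v_2(L^0)$. So the same induction applies.
\end{proof}

\begin{remark}
When $D=0$, the invariant $\lw(M_L)$ is not defined. It is noted in \cite{MP}
that $\mu$ then gives Lescop's extension $\lambda_L$, and this follows from
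Theorem~\ref{main}. Let $\nu$ be the number of negative eigenvalues of the
linking matrix. By the form of Lescop's surgery formula \cite[\S1.7]{Le}, the
quantity $(-1)^\nu\lambda_L(M_L)-D\sigma(L)/8$ is a polynomial in $a,b$. It
equals $F(L)=\mu(G)$ when $D\ne0$, and hence it equals $\mu(G)$ for all $a,b$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} {\bf Agol, I.} {\em Chainmail links and L-spaces.} Preprint (2023).

\bibitem{CM} {\bf Casejuane, A., Meilhan, J.-B.} {\em Universal invariants, the
Conway polynomial and the Casson--Walker--Lescop invariant.} arXiv:2003.05527.

\bibitem{CKR} {\bf Chmutov, S., Khoury, M. C., Rossi, A.} {\em Polyak--Viro
formulas for coefficients of the Conway polynomial.} J. Knot Theory Ramifications
18 (2009), 773--783; arXiv:0810.3146.

\bibitem{GS} {\bf Gompf, R., Stipsicz, A.} {\em 4-manifolds and Kirby calculus.}
Graduate Studies in Mathematics 20, Amer. Math. Soc. (1999).

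\bibitem{IJT} {\bf Ichihara, K., Jong, I. D., Tsutsumi, Y.} {\em Purely cosmetic
surgeries and Casson--Walker--Lescop invariants.} arXiv:2603.11720.

\bibitem{It} {\bf Ito, T.} {\em Applications of the Casson--Walker invariant to
the knot complement and the cosmetic crossing conjectures.} arXiv:2103.15277.

\bibitem{Jo1} {\bf Johannes, J.} {\em A type 2 polynomial invariant of links
derived from the Casson--Walker invariant.} J. Knot Theory Ramifications 8
(1999), 491--504.

\bibitem{Jo2} {\bf Johannes, J.} {\em The Casson--Walker--Lescop invariant and
link invariants.} J. Knot Theory Ramifications 14 (2005), 425--433.

\bibitem{Le} {\bf Lescop, C.} {\em Global surgery formula for the Casson--Walker
invariant.} Annals of Mathematics Studies 140, Princeton University Press (1996).

\bibitem{MP} {\bf Matveev, S., Polyak, M.} {\em A simple formula for the
Casson--Walker invariant.} J. Knot Theory Ramifications 18 (2009), 841--864;
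arXiv:0811.0606.

\bibitem{Mu} {\bf Mullins, D.} {\em The generalized Casson invariant for 2-fold
branched covers of $S^3$ and the Jones polynomial.} Topology 32 (1993), 419--438.

\bibitem{Po} {\bf Polyak, M.} {\em From 3-manifolds to planar graphs and
cycle-rooted trees.} Lecture slides, Fields Institute, November 2014.

\bibitem{PV1} {\bf Polyak, M., Viro, O.} {\em Gauss diagram formulas for
Vassiliev invariants.} Internat. Math. Res. Notices (1994), no.~11, 445--453.

\bibitem{PV2} {\bf Polyak, M., Viro, O.} {\em On the Casson knot invariant.}
J. Knot Theory Ramifications 10 (2001), 711--738.

\bibitem{RG} {\bf Rademacher, H., Grosswald, E.} {\em Dedekind sums.} Carus
Mathematical Monographs 16, Math. Assoc. of America (1972).

\bibitem{Wa} {\bf Walker, K.} {\em An extension of Casson's invariant.} Annals of
Mathematics Studies 126, Princeton University Press (1992).

\end{thebibliography}
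\end{document}
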